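\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Arg}{\operatorname{Arg}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Existence of non-trivial Hutchinson invariant sets]
{First order differential operators with non-trivial Hutchinson invariant sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar determined which operators $T=Q(z)\frac{d}{dz}+P(z)$ have a continuously Hutchinson invariant set other than $\bC$, and which have a compact one. We give a short proof of both criteria that uses only elementary complex analysis and allows $P$ and $Q$ to have common roots. The main tool is a bounded function on the complement of an invariant set whose value is multiplied by $\deg Q-\deg P$ when a point moves to infinity along its associated ray.
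\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
The inverse problem of P\'olya--Schur theory \cite{ABS} starts from a differential operator and asks for the closed sets $S\subset\bC$ such that the operator preserves the property of having all roots in $S$. If one tests the operator only on powers $(z-u)^n$, the question becomes one about iterating a multivalued map, much as for the attractors of Hutchinson \cite{Hu} or for Julia sets; see \cite{He,AHS}.

For operators of order one and arbitrary non-negative real exponents, the theory was founded by Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar in \cite{AHNST1}. Their main theorem lists the operators having an invariant set other than the whole plane. It is the starting point of their study \cite{AHNST2} of the boundaries of minimal invariant sets. The purpose of this note is to prove that theorem in a simpler way.

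\subsection{Invariant sets of first order operators}
Throughout, $P$ and $Q$ are non-zero complex polynomials and
\[
T=Q(z)\frac{d}{dz}+P(z).
\]
Apart from $u$ itself, the zeros of $T[(z-u)^t]$ are the solutions of
\begin{equation}\label{eq:main}
tQ(z)+(z-u)P(z)=0.
\end{equation}

\begin{definition}[\cite{AHNST1}]\label{def:inv}
Let $S\subset\bC$ be closed and non-empty. We call $S$ \emph{continuously Hutchinson invariant}, or \emph{$T_{CH}$-invariant}, if it contains every solution $z\in\bC$ of \eqref{eq:main} whenever $u\in S$ and $t\ge0$. Such a set is \emph{non-trivial} if $S\ne\bC$.
\end{definition}

The left-hand side of \eqref{eq:main} vanishes identically only if $t>0$ and $Q/P=-(z-u)/t$. In that case every $z$ counts as a solution, which is the convention of \cite[\S\,2.3.3]{AHNST1}.

\begin{notation}
Let $\cZ$ be the set of roots of $PQ$, and write
\[
R(z)=\frac{Q(z)}{P(z)}=\lambda\prod_{a\in\cZ}(z-a)^{m_a},\qquad
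d=\deg Q-\deg P=\sum_{a\in\cZ}m_a,
\]
where $\lambda\in\bC^\ast$ and $m_a\in\mathbb{Z}$. For $z\notin\cZ$, the half-line $r(z)=\{z+tR(z):t\ge0\}$ is the \emph{associated ray} of $z$. We denote by $\Arg$ the principal argument, which is continuous on $\bC\setminus(-\infty,0]$.
\end{notation}

\subsection{Main results}

\begin{theorem}\label{th:main1}
A non-trivial $T_{CH}$-invariant set exists if and only if $T$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $d=-1$ or $d=0$;
\item[(b)] $d=1$ and $\Re\lambda\ge0$;
\item[(c)] $d=1$, the set $\cZ$ is a single point, and $\lambda\notin\bR_{<0}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:main2}
A compact $T_{CH}$-invariant set exists if and only if $T$ satisfies {\rm(b)} or {\rm(c)}.
\end{theorem}

\begin{remark}
Suppose that $P$ and $Q$ are coprime, which is the standing assumption made at the end of \cite[\S\,2]{AHNST1}. Then (c) says that $\deg Q=1$, $\deg P=0$ and $\lambda\notin\bR_{<0}$, and it includes the case $\deg P=0$ of (b). The two statements above are then exactly Theorems~1.11 and~1.12 of \cite{AHNST1}. When common roots are allowed, (c) has to be worded as above. For instance, $\{0\}$ is invariant for $T=(-1+i)z^2\frac{d}{dz}+z$, although $\deg P\geq1$ and $\Re\lambda<0$.
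\end{remark}

The only earlier proof known to us is the original one \cite[\S\S\,4--6 and Appendix~A]{AHNST1}. It compactifies $\bC$ by a circle, studies the ends of the components of $\bC\setminus S$, and fills in cones by an index argument. To treat $\Re\lambda<0$ it uses a theorem on translation surfaces, and shows by an Euler approximation that invariant sets contain certain separatrices. Two of its constructions rest on the curve of inflections of the field $R(z)\partial_z$. That approach also gives geometric information which we do not seek here.

We use none of these tools, and we quote no result of \cite{AHNST1}. Their place is taken by an identity between angles (Lemma~\ref{lem:key}), one Cauchy estimate, and two functions that are monotone along associated rays.

Several ideas are nevertheless borrowed. Associated rays and the criterion in Lemma~\ref{lem:rays} come from \cite[Theorem~3.18]{AHNST1}. The limit relation in Lemma~\ref{lem:key} is a real-valued counterpart of the circle map $\theta\mapsto\arg\lambda+d\theta$ used in \cite[Lemma~5.17]{AHNST1}. The winding number step in Proposition~\ref{prop:compact} corresponds to \cite[Proposition~5.5]{AHNST1}. Half-planes for $d=0$, strips for real $R$ with $d=-1$, and closed trajectories for $\Re\lambda=0$ already serve to produce invariant sets in \cite[\S\S\,6 and 9]{AHNST1}. Two further devices are classical. We apply Cauchy's estimate to iterates as in H.~Cartan's uniqueness theorem, and we integrate a derivative of positive real part along a segment as in the Noshiro--Warschawski theorem.

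In \S\,\ref{sec:basic} we set up the angle identity. In \S\,\ref{sec:nec} we derive from it the restrictions on $T$. In \S\,\ref{sec:suff} we construct invariant sets and finish the proofs.

\section{Associated rays and angles}\label{sec:basic}

\subsection{Criterion of invariance}

\begin{lemma}\label{lem:rays}
Let $S\subset\bC$ be closed and non-empty, and let $U=\bC\setminus S$. Then $S$ is $T_{CH}$-invariant if and only if $\cZ\subset S$ and $r(z)\subset U$ for all $z\in U$.
\end{lemma}

\begin{proof}
Let $S$ be invariant and $u\in S$. Taking $t=0$ in \eqref{eq:main} shows that $S$ contains the roots of $P$. By Hurwitz's theorem, each root of $Q$ is a limit of roots of $Q+(z-u)P/t$ as $t\to\infty$, so it also lies in $S$. Thus $\cZ\subset S$.

Once $\cZ\subset S$, equation \eqref{eq:main} at a point $z\in U$ reads $u=z+tR(z)$. Invariance therefore means exactly that no ray $r(z)$ with $z\in U$ meets $S$.
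\end{proof}

In particular, if $\cZ\neq\emptyset$, then the intersection of all invariant sets is non-empty. By Definition~\ref{def:inv} it is invariant, so it is the unique minimal invariant set. Theorems~\ref{th:main1} and~\ref{th:main2} decide when this set is $\bC$ and when it is compact.

\subsection{The angle identity}
\emph{From here to the end of \S\,\ref{sec:nec}, $S$ is a non-trivial $T_{CH}$-invariant set and $U=\bC\setminus S$.}

Let $z\in U$ and $u\in S$. By Lemma~\ref{lem:rays}, $R(z)$ is finite and non-zero, and $z+tR(z)\ne u$ for all $t>0$. Hence
\begin{equation}\label{eq:slit}
\frac{R(z)}{z-u}\in\bC\setminus(-\infty,0].
\end{equation}
Since $\cZ\subset S$, we may define functions on $U$ by
\[
h_u(z)=\Arg\frac{R(z)}{z-u}\quad(u\in S),\qquad H(z)=\sum_{a\in\cZ}m_a h_a(z).
\]
They are continuous and $|h_u|<\pi$, so \emph{$H$ is bounded on $U$}. For $w\in r(z)$ we also put
\[
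\theta_u(z,w)=\Arg\frac{w-u}{z-u},\qquad \Theta(z,w)=\sum_{a\in\cZ}m_a\theta_a(z,w).
\]
Thus $\theta_u(z,w)$ is the signed angle under which the segment $[z,w]$ is seen from $u$, and $\Theta(z,w)$ is the angle through which $R$ turns along that segment.

\begin{lemma}\label{lem:key}
Let $z\in U$ and $w=z+tR(z)$, where $t\ge0$. Then:
\begin{itemize}
\item[(i)] $H(z)$ is an argument of $\lambda R(z)^{d-1}$;
\item[(ii)] $h_u(w)-h_u(z)=\Theta(z,w)-\theta_u(z,w)$ for every $u\in S$;
\item[(iii)] $\Theta(z,w)\to H(z)$ and $H(w)\to d\cdot H(z)$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) follows from $\prod_{a\in\cZ}\bigl(R(z)/(z-a)\bigr)^{m_a}=\lambda R(z)^{d-1}$.

For $u\in S$ we have
\[
\theta_u(z,w)=\Arg\Bigl(1+t\,\frac{R(z)}{z-u}\Bigr).
\]
By \eqref{eq:slit}, this depends continuously on $t\ge0$ and tends to $h_u(z)$ as $t\to\infty$. Both sides of (ii) are therefore continuous in $t$. Both vanish at $t=0$, and both are arguments of the number
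\[
\frac{R(w)}{R(z)}\cdot\frac{z-u}{w-u}.
\]
So they are equal.

Finally, let $t\to\infty$. From $\theta_a(z,w)\to h_a(z)$ we get $\Theta(z,w)\to H(z)$. Then (ii) gives $h_u(w)\to H(z)$ for every $u\in S$. Taking $u=a\in\cZ$, multiplying by $m_a$ and summing, we obtain $H(w)\to d\cdot H(z)$.
\end{proof}

\begin{example}
For $T=\frac{d}{dz}+z$ we have $R(z)=1/z$ and $d=-1$. The imaginary axis is invariant, and $H(z)=\Arg(z^2)$ on its complement. The ray $r(z)$ has the direction of $\bar z$, so $H$ tends to $-H(z)$ along it.
\end{example}

\section{Restrictions imposed by a non-trivial invariant set}\label{sec:nec}

\subsection{The difference of degrees}

\begin{proposition}\label{prop:degree}
We have $|d|\le1$.
\end{proposition}

\begin{proof}
The number $K=\sup_U|H|$ is finite, and $|d|K\le K$ by Lemma~\ref{lem:key}(iii). If $|d|\ge2$, then $K=0$. By Lemma~\ref{lem:key}(i), the rational function $\lambda R^{d-1}$ is then positive on the non-empty open set $U$, so it is constant. This is impossible, because it grows like $|z|^{d(d-1)}$ at infinity.
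\end{proof}

\subsection{Boundedness}

\begin{proposition}\label{prop:bounded}
If $d=1$ and $\lambda\notin\bR_{>0}$, then $S$ is bounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}(i), the continuous function $H$ takes its values among the arguments of $\lambda$. So it never vanishes, and it is constant on each associated ray in $U$. Fix $z_0\in U$, set $\phi=H(z_0)$, and take an integer $N$ with $N|\phi|>2\pi$.

Choose points $z_j\in r(z_{j-1})$ for $j=1,\dots,N$ in turn. At each step $H(z_{j-1})=\phi$, so by Lemma~\ref{lem:key}(iii) we can make $\Theta(z_{j-1},z_j)$ as close to $\phi$ as we wish. We may thus arrange that
\[
A=\sum_{j=1}^N\Theta(z_{j-1},z_j)\quad\text{satisfies}\quad|A|>2\pi.
\]
Summing Lemma~\ref{lem:key}(ii) over $j$, we find that for every $u\in S$,
\[
\Bigl|\sum_{j=1}^N\Arg\frac{z_j-u}{z_{j-1}-u}\Bigr|
=\bigl|A-h_u(z_N)+h_u(z_0)\bigr|>|A|-2\pi>0.
\]
The points $z_j$ and the number $A$ do not depend on $u$, and the left-hand side tends to $0$ as $u\to\infty$. Hence $S$ is bounded.
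\end{proof}

\subsection{Compact invariant sets}

\begin{proposition}\label{prop:compact}
If $S$ is bounded, then $T$ satisfies {\rm(b)} or {\rm(c)}.
\end{proposition}

\begin{proof}
Take $\rho>0$ with $\{|z|\ge\rho\}\subset U$, and let $u\in S$. On the circle $|z|=\rho$, the function $R(z)/(z-u)$ has the continuous argument $h_u$. Its winding number, which equals $d-1$ by the argument principle, is therefore zero. So $d=1$.

Suppose now that $\Re\lambda<0$; we must prove (c). Fix $t>0$ so small that $\mu=1+t\lambda$ satisfies $0<|\mu|<1$. The map $f(z)=z+tR(z)$ sends $U$ holomorphically into itself, and its $n$-th iterate satisfies $f^n(z)=\mu^nz+O(1)$ as $z\to\infty$. By \eqref{eq:slit}, the principal square root of $R(z)/(z-u)$ is holomorphic on $U$ and has positive real part. Hence
\[
F(z)=\frac{1}{1+\sqrt{R(z)/(z-u)}}
\]
is holomorphic on $U$ and $|F|<1$. In particular, $F$ extends holomorphically to $\infty$.

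Assume that $F$ is not constant near $\infty$. Then $F(z)=c_0+c_kz^{-k}+O(z^{-k-1})$ with $k\ge1$ and $c_k\ne0$, and so for each $n$,
\[
F(f^n(z))=c_0+c_k\mu^{-nk}z^{-k}+O(z^{-k-1}).
\]
The function $F\circ f^n$ is holomorphic and bounded by $1$ on $\{|z|\ge\rho\}$. Cauchy's estimate gives $|c_k|\,|\mu|^{-nk}\le\rho^k$, which fails for large $n$.

Therefore $F$ is constant near $\infty$, that is, $R(z)\equiv\lambda(z-u)$. Since $u\in S$ was arbitrary, $S$ is a single point, and so is its non-empty subset $\cZ$. Finally, $\lambda\notin\bR_{<0}$ by \eqref{eq:slit}.
\end{proof}

\section{Existence of non-trivial invariant sets}\label{sec:suff}

\subsection{Cases $\deg Q-\deg P=-1$ and $\deg Q-\deg P=0$}

\begin{lemma}\label{lem:halfplane}
If $T$ satisfies {\rm(a)}, then some closed half-plane is $T_{CH}$-invariant.
\end{lemma}

\begin{proof}
Choose $c\in\bC^\ast$ with $c^{1-d}=\lambda$. As $z\to\infty$,
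\[
\frac{c}{R(z)}=1+o(1)\ \text{ if } d=0,\qquad
\frac{c}{R(z)}=\frac zc+O(1)\ \text{ if } d=-1.
\]
So for large $M$, the half-plane $U=\{\Re(z/c)>M\}$ misses $\cZ$, and $\Re(c/R)>0$ on $U$. Equivalently, $\Re(R/c)>0$ on $U$. Thus $\Re(z/c)$ increases along every associated ray starting in $U$, and Lemma~\ref{lem:rays} applies to $\bC\setminus U$.
\end{proof}

\subsection{Case $\deg Q-\deg P=1$}

\begin{lemma}\label{lem:disk}
If $T$ satisfies {\rm(b)} or {\rm(c)}, then it has a compact $T_{CH}$-invariant set.
\end{lemma}

\begin{proof}
In case (c), write $\cZ=\{a\}$, so that $R(z)=\lambda(z-a)$. For $z\ne a$ and $t\ge0$ we have $z+tR(z)-a=(1+t\lambda)(z-a)\ne0$. By Lemma~\ref{lem:rays}, the set $\{a\}$ is invariant.

In case (b), take $\rho$ so large that $E=\{|z|\ge\rho\}$ misses $\cZ$ and $\Re(R'/\lambda)>0$ on $E$. This is possible since $R'(z)\to\lambda$ at infinity. As $\lambda/R(z)=1/z+O(z^{-2})$, termwise integration of the Laurent series gives a bounded holomorphic function $\psi$ on $E$ with $\lambda/R=1/z+\psi'$. Put
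\[
V(z)=\log|z|+\Re\psi(z),\qquad M=\max_{|z|=\rho}V(z),\qquad U=\{|z|>\rho:\ V(z)>M\}.
\]
Since $V\to+\infty$ at infinity, $\bC\setminus U$ is compact, and it contains $\cZ$.

Let $z\in U$ and $w(t)=z+tR(z)$. As long as $w([0,t])\subset E$, we have
\[
\frac{d}{dt}V(w(t))=\Re\frac{\lambda R(z)}{R(w(t))},\qquad
\frac{R(w(t))}{\lambda R(z)}=\frac1\lambda+\int_0^t\frac{R'(w(s))}{\lambda}\,ds.
\]
The last expression has non-negative real part, because $\Re\lambda\ge0$. So does its reciprocal, and hence $V(w(t))\ge V(z)>M$. Consequently the ray never reaches the circle $|z|=\rho$, on which $V\le M$, and it stays in $U$ for all $t\ge0$. By Lemma~\ref{lem:rays}, the set $\bC\setminus U$ is invariant.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{th:main1} and~\ref{th:main2}]
In both theorems, the conditions are sufficient by Lemmas~\ref{lem:halfplane} and~\ref{lem:disk}. Necessity in Theorem~\ref{th:main2} is Proposition~\ref{prop:compact}.

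For necessity in Theorem~\ref{th:main1}, let $S$ be a non-trivial invariant set. Proposition~\ref{prop:degree} gives $|d|\le1$. If neither (a) nor (b) holds, then $d=1$ and $\Re\lambda<0$. In that case $S$ is bounded by Proposition~\ref{prop:bounded}, and (c) follows from Proposition~\ref{prop:compact}.
\end{proof}

\section{Outlook}

\noindent{\bf I.} We have treated existence and compactness only. The classification of irregular invariant sets \cite[Theorem~1.15]{AHNST1} and the description of their boundaries \cite{AHNST2} are separate matters. It would be interesting to know whether the bounded harmonic functions $h_u$ shorten those arguments as well.

\smallskip
\noindent{\bf II.} Relation \eqref{eq:slit} depends on $t$ running through all positive reals. For integer exponents, $R(z)/(z-u)$ is only known to omit the values $-1/n$, and we do not know what should replace $H$.

\end{document}
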